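\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ee}{E_{\rm ext}}
\newcommand{\one}{\mathbf 1_\Omega}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Exterior energy and local rigidity of the ground state for the focusing energy-critical wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duyckaerts, Kenig and Merle conjectured that solitary waves are the only solutions of the focusing energy-critical wave equation that leave no energy outside the light cone. We prove this conjecture near the ground state, without symmetry in all odd dimensions $N\geq5$, and for radial data in all even dimensions $N\geq6$. In odd dimensions we show that the exterior energy controls the $(N-1)$-th power of the distance to the travelling waves, and that this power is optimal. The main tool is a comparison with self-similar solutions.
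\end{abstract}

\section{Introduction}

\subsection{Background}

We study real-valued solutions of
\[
\left\{\begin{array}{ll}\partial_t^2u-\Delta u=F(u),&(t,x)\in\R\times\R^N;\\
\vec u(0)=(u_0,u_1)\in\cH=\dot H^1\times L^2,\end{array}\right.\qquad\hbox{(CP1)}
\]
where $F(u)=|u|^{4/(N-2)}u$ and $\vec u=(u,u_t)$.

\paragraph{Travelling waves} We normalize the ground state as
\[
W(x)=\kappa(1+|x|^2)^{-\frac{N-2}2},\qquad\kappa=(N(N-2))^{\frac{N-2}4}.
\]
Let $\cL_\ell$ denote composition with the Lorentz boost of velocity $\ell\in\R^N$, $|\ell|<1$. Then $W_\ell=\cL_\ell W$ is a travelling wave solution of (CP1). We write $\cM\subset\cH$ for the set of all translations and energy-preserving dilations of the data $\vec W_\ell(0)$, $|\ell|<1$.

\paragraph{Non-radiative solutions} For a function defined in $\Omega=\{|x|>|t|\}$, put
\[
\Ee(u)=\sum_\pm\lim_{t\to\pm\infty}\int_{|x|>|t|}|\nabla_{t,x}u(t,x)|^2\,{\rm d}x.
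\]
We call $u$ non-radiative if $\Ee(u)=0$. A free wave in odd dimension satisfies $\Ee(u)=\|\vec u(0)\|_\cH^2$, see \cite{DKM12}. No comparable lower bound holds in even dimensions \cite{CKS}. Solitary waves of (CP1) are non-radiative, and Duyckaerts-Kenig-Merle \cite{DKM20} conjectured that there are no other examples.

\paragraph{The radial case} For radial solutions the conjecture is known when $N=3$ \cite{DKM13} and $N=4$ \cite{DKMM}. It is the central step of the soliton resolution in those works. When $N\geq5$, radial non-radiative solutions have several possible behaviours at infinity \cite{KLLS,DKM21,CDKM1}, and the conjecture is open. The proofs of soliton resolution in these dimensions \cite{DKM23,CDKM2,JL} avoid it by using information on a whole interval of times. In dimension $5$, Shen \cite{Shen} showed that the coefficient of $|x|^{-3}$ at infinity is affine in time. With the help of numerics he also showed that the nonzero non-radiative solutions that are odd in time have infinite energy near the origin. For systems, rigidity can fail when $N\geq5$ \cite{DR}.

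\paragraph{Solutions near the ground state} Without symmetry, the closest earlier work is \cite{DKM20}; see also \cite{LRY} for compactly supported data. Let $u$ have data near $\vec W_\ell(0)$ and not be a travelling wave. It is proved in \cite{DKM20} that, for a suitable small $x_0$,
\begin{itemize}
\item if $N=3$, then $u$ radiates in $\{|x-x_0|>|t|\}$;
\item if $N=5$, then $u$ radiates in the larger region $\{|x-x_0|>|t|-\tau_0\}$, for each small $\tau_0>0$.
\end{itemize}
The authors expected the second statement to hold in all odd dimensions, but the perturbation theory available for $N\geq7$ was too weak for their proof. The statement with $\tau_0=0$, which is the one in the conjecture, was not obtained for any $N\geq5$.

\subsection{Main idea and result}

\paragraph{Goal and main idea} Our goal is the local form of the conjecture for $N\geq5$, with the region $\Omega$ itself. Let $a=(N-2)/2$ and $\Lambda W=aW+x\cdot\nabla W$. The linearized equation has the finite-energy non-radiative solution $t\Lambda W$, which is not tangent to $\cM$. It describes a soliton whose scale $1+\beta t$ changes at a small constant speed. We have to decide whether this motion radiates.

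Such a soliton has the tail $\kappa(1+\beta t)^a|x|^{2-N}$. A radial free wave that is non-radiative and of finite energy near infinity can only have a tail coefficient that is a polynomial in $t$ of degree less than $a$. The first mismatch is therefore of order $\beta^m$, where $m=\lceil a\rceil$. We glue an exact self-similar solution to a polynomial free wave and obtain an approximate solution with an error of this size. We then show that no non-radiative correction removes the error. The approximate solution decays pointwise in $\Omega$, which gives a Lipschitz comparison estimate in every dimension.

\paragraph{Main results} The first result needs no symmetry.

\begin{theorem}\label{main}
Let $N\geq5$ be odd and $\eta\in(0,1)$. There are $\varepsilon,C>0$ such that the following holds for $|\ell|\leq\eta$.
\begin{itemize}
\item[(a)] If $\|(u_0,u_1)-\vec W_\ell(0)\|_\cH<\varepsilon$, then the solution $u$ of (CP1) is defined in all of $\Omega$, and
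\[
\dist_\cH\big((u_0,u_1),\cM\big)^{N-1}\leq C\,\Ee(u).
\]
In particular, if $u$ is non-radiative, then it is a travelling wave.
\item[(b)] The exponent is optimal. There are solutions $u_\beta$ with $\vec u_\beta(0)\to\vec W_\ell(0)$ as $\beta\to0$ and
\[
\dist_\cH(\vec u_\beta(0),\cM)\simeq|\beta|,\qquad\Ee(u_\beta)\simeq|\beta|^{N-1}.
\]
\end{itemize}
\end{theorem}

In even dimensions we prove the qualitative statement for radial data.

\begin{theorem}\label{even}
Let $N\geq6$ be even. There is $\varepsilon>0$ such that, for radial data with $\|(u_0,u_1)-(W,0)\|_\cH<\varepsilon$, the solution $u$ is defined in all of $\Omega$, and $\Ee(u)=0$ only if $u$ is a dilation of $W$.
\end{theorem}

\begin{remark}
Together with \cite{DKM13,DKMM}, these theorems settle the radial conjecture near $W$ in every dimension $N\geq3$. We do not prove the full conjecture. Data far from $\cM$, and non-radial data in even dimensions, are not covered.
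\end{remark}

\paragraph{Structure of this work} Section 2 collects the known results that we use. Section 3 constructs the approximate solutions and compares them with exact ones. Section 4 shows that their error cannot be removed. The two theorems are proved in Sections 5 and 6.

\section{Preliminary results}

From now on $N\geq5$, $r=|x|$, $\nabla=\nabla_{t,x}$ and $\Box=\partial_t^2-\Delta$. We set
\[
a=\frac{N-2}2,\qquad p=1+\frac2a,\qquad m=\lceil a\rceil\geq2,\qquad\nu=2a+1-m.
\]
Thus $m=\nu=a+\frac12$ for odd $N$, while $m=a$ and $\nu=a+1$ for even $N$. Let $V=F'(W)$ and $V_\ell=F'(W_\ell)$. Implicit constants may depend on $N$ and $\ell$. A boost preserves $\Omega$ and the space-time measure, and on $\Omega$ it changes $|x|$ by a bounded factor. In particular $V_\ell\lesssim\jb x^{-4}$ in $\Omega$.

\subsection{Exterior solutions}

Let $S=L^{2(N+1)/(N-2)}(\R^{1+N})$ and $q=2(N+1)/(N-1)$. By a solution of (CP1) in $\Omega$ we mean a distributional solution that takes the given data for $x\neq0$, and that agrees near each compact subset of $\Omega$ with some $\tilde u\in S$ such that $(\tilde u,\tilde u_t)\in C(\R;\cH)$.

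Such a solution is unique. Indeed, $\Omega$ is covered by compact cones of dependence with bases in $\{t=0\}$. On each of them the difference of two solutions has zero data and solves a wave equation with a potential in $L^{(N+1)/2}_{t,x}$. It vanishes by finite speed of propagation and the $L^{q'}_{t,x}\to L^q_{t,x}$ Strichartz estimate on short time intervals. For the same reason, it agrees with the usual solution wherever both are defined.

\subsection{Strichartz estimates and radiation fields}

We use the following norms on $\R\times\R^N$:
\[
\|z\|_X=\|\vec z\|_{L^\infty\cH}+\|z\|_S+\|z\|_{L^q\dot B^{1/2}_{q,2}},\qquad
\cN=L^1L^2+L^{q'}\dot B^{1/2}_{q',2}.
\]
The Strichartz estimates \cite{GV} and the fractional chain rule \cite[Lemma 2.10]{BCLPZ} give
\begin{equation}\label{str}
\|z\|_X\lesssim\|\vec z(0)\|_\cH+\|\Box z\|_\cN,\qquad\|F(z)\|_\cN\lesssim\|z\|_X^p,
\end{equation}
also on subintervals of time; see \cite[Section 2]{DKM21}. By Hardy's inequality,
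\begin{equation}\label{hardy}
\|\one\jb x^{-s}z(t)\|_{L^2}\lesssim\jb t^{1-s}\|z(t)\|_{\dot H^1},\qquad s\geq1.
\end{equation}
The case $s=4$ and Gronwall's inequality show that the Cauchy problem for $\Box-\one V_\ell$ is globally well posed, with
\begin{equation}\label{lin}
\|z\|_X\lesssim\|\vec z(0)\|_\cH+\|(\Box-\one V_\ell)z\|_\cN.
\end{equation}

If $\vec z(0)\in\cH$ and $\Box z\in\cN$, then $z$ scatters in both time directions. Restricting the two radiation fields \cite{Fr,DKM19} to $r-|t|>0$, we obtain a linear map $\mathcal R$ with values in $L^2(\R^+\times\mathbb S^{N-1})^2$ such that
\begin{equation}\label{rad}
\Ee(z)=\|\mathcal Rz\|^2\lesssim\|z\|_X^2.
\end{equation}
If moreover $\Box z\in L^1L^2$, then $\nabla(\cL_\ell z)\in L^\infty L^2$ for every $|\ell|<1$. This is the energy estimate on slanted hyperplanes; see \cite[Lemma 2.2]{KM} and \cite[Section 3.1]{DKM20}.

\subsection{The linearized equation}

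Let $\cZ_\ell\subset\cH$ be spanned by the initial data of
\begin{equation}\label{kernel}
\cL_\ell(t\partial_{x_j}W),\quad\cL_\ell(\partial_{x_j}W),\quad\cL_\ell(\Lambda W),\quad\cL_\ell(t\Lambda W),\qquad1\leq j\leq N.
\end{equation}
These are linearly independent solutions of $\Box z=V_\ell z$, so $\dim\cZ_\ell=2N+2$.

\begin{theorem}[{\cite[Theorem 1]{DKM20}}]\label{dkm}
Let $N$ be odd and $|\ell|<1$. If $\Box z=V_\ell z$ and $\vec z(0)\in\cH$ is orthogonal to $\cZ_\ell$, then $\|\vec z(0)\|_\cH^2\lesssim\Ee(z)$.
\end{theorem}

By finite speed of propagation we may replace $V_\ell$ by $\one V_\ell$ in this theorem. We shall choose parameters with the following form of the inverse function theorem.

\begin{lemma}\label{brouwer}
Let $\Psi$ be a continuous map from a neighbourhood of $0\in\R^d$ to $\R^d$. Assume that $\Psi(0)=0$ and that $\Psi$ has an invertible derivative $J$ at $0$. Then for every small $\xi$ there is $\gamma$ with $\Psi(\gamma)=\xi$ and $|\gamma|\lesssim|\xi|$.
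\end{lemma}
\begin{proof}
The map $\gamma\mapsto\gamma-J^{-1}(\Psi(\gamma)-\xi)$ sends the closed ball of radius $2|J^{-1}\xi|$ into itself. Apply Brouwer's theorem.
\end{proof}

\section{Comparison with approximate solutions}

\subsection{Self-similar solutions}

Radial self-similar solutions of (CP1) were studied by Kavian-Weissler \cite{KW}. We derive the family that we need. For $1+\beta t>|\beta|r$, let
\[
\mu=\mu_\beta(t,r)=\frac12\Big(1+\beta t+\sqrt{(1+\beta t)^2-\beta^2r^2}\Big).
\]
For $\beta\neq0$, the function $\sigma=\log(r/\mu)$ differs by a constant from $-\operatorname{arccosh}\frac{1+\beta t}{|\beta|r}$. Hence
\[
\sigma_{tt}-\sigma_{rr}-r^{-1}\sigma_r=0,\qquad\sigma_r^2-\sigma_t^2=r^{-2}.
\]
For a radial function $h$ we have
\begin{equation}\label{boxh}
\Box(r^{-a}h)=r^{-a}\big(h_{tt}-h_{rr}-r^{-1}h_r+a^2r^{-2}h\big).
\end{equation}
Writing a radial function $g$ as $r^{-a}f(\log r)$, we obtain
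\[
\Box\big[\mu^{-a}g(r/\mu)\big]=r^{-a-2}(a^2f-f'')(\sigma)=-\mu^{-a-2}(\Delta g)(r/\mu).
\]
We choose $g=W$ and $g=\kappa r^{-2a}$. The resulting functions
\[
Q_\beta=\kappa\mu^a(\mu^2+r^2)^{-a},\qquad L_\beta=\kappa\mu^ar^{-2a}
\]
satisfy $\Box Q_\beta=F(Q_\beta)$ and, for $r>0$, $\Box L_\beta=0$.

Let $\sum_j\beta^j\varphi_j$ be the Taylor series of $L_\beta$ in $\beta$. Each $\varphi_j$ is a free wave for $r>0$. The function $r^{2a}\varphi_j$ is a homogeneous polynomial of degree $j$ in $(t,r)$, in which $t^j$ has coefficient $\kappa\binom aj$. The waves with $j<m$ are the non-radiative free waves of \cite{KLLS,CDKM1}. Since $a>m-1$,
\begin{equation}\label{binom}
\binom am\neq0.
\end{equation}

\subsection{Approximate solutions}

Fix a smooth cut-off $\chi(r)$ with $\chi=0$ for $r\leq1$ and $\chi=1$ for $r\geq2$. For small $\beta$, we define on $D=\{|t|\leq r+1\}$
\[
A_\beta=\big(1-\chi(20|\beta|r)\big)(Q_\beta-\chi L_\beta)+\chi\sum_{j<m}\beta^j\varphi_j.
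\]
Note that $A_0=W$, and that $A_\beta$ is locally smooth in $(\beta,t,x)$. Put
\begin{equation}\label{estar}
e_\beta=\Box A_\beta-F(A_\beta),\qquad e_*=-(\Box-V)(\chi\varphi_m).
\end{equation}

\begin{lemma}\label{approx}
In $D$ we have, for $k=0,1$,
\[
|\nabla^k(A_\beta-W)|\lesssim|\beta|\jb r^{-\nu-k},\qquad|e_\beta|\lesssim|\beta|^m\jb r^{-\nu-2}.
\]
As $\beta\to0$, $\beta^{-1}(A_\beta-W)\to-t\Lambda W$ in $C^1_{\rm loc}(D)$ and $\beta^{-m}e_\beta\to e_*$ in $C^0_{\rm loc}(D)$.
\end{lemma}
\begin{proof}
In $D\cap\{|\beta|r\leq1/10\}$, the function $\mu$ is a fixed smooth positive function of $(\beta t,\beta x)$. There
\[
\mu\simeq1,\qquad|\mu-1|\lesssim|\beta|\jb r,\qquad|\nabla^k\mu|\lesssim|\beta|^k.
\]

First let $|\beta|r\leq1/20$. Here $A_\beta=Q_\beta-\chi R_\beta$, where $R_\beta=L_\beta-\sum_{j<m}\beta^j\varphi_j$ is a free wave. Taylor's formula gives
\[
|\nabla^k(Q_\beta-W)|\lesssim|\beta|\jb r^{1-2a-k},\qquad|\nabla^kR_\beta|\lesssim|\beta|^mr^{1-\nu-k}\quad(r\geq1).
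\]
The first bound of the lemma follows because $m\geq2$. Next,
\[
e_\beta=F(Q_\beta)-F(Q_\beta-\chi R_\beta)-\Box(\chi R_\beta).
\]
The last term is $O(|\beta|^m)$ and is supported in $1\leq r\leq2$. Both $Q_\beta$ and $\chi R_\beta$ are $O(\jb r^{-2a})$. So the difference of the first two terms is bounded by $C\jb r^{-4}|\chi R_\beta|\lesssim|\beta|^m\jb r^{-\nu-3}$. The two limits follow from these formulas, since $\partial_\beta\mu|_{\beta=0}=t$ and $\beta^{-m}R_\beta\to\varphi_m$ locally smoothly for $r>0$.

Now let $|\beta|r\geq1/20$. The free wave $\sum_{j<m}\beta^j\varphi_j$ is $O(|\beta|^{m-1}r^{-\nu})$, and so is $W$. Their gradients are smaller by a factor $r^{-1}$. The remaining part of $A_\beta$ is supported where $|\beta|r\simeq1$. There $|\nabla^k(Q_\beta-L_\beta)|\lesssim|\beta|^{2a+2+k}$ for $k\leq2$. This proves the first bound, and also $|A_\beta|\lesssim|\beta|^{2a}(|\beta|r)^{-\nu}$. Since $p\nu\geq\nu+2$,
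\[
|e_\beta|\leq|\Box A_\beta|+|A_\beta|^p\lesssim|\beta|^{2a+4}(|\beta|r)^{-\nu-2}=|\beta|^{m+1}r^{-\nu-2}.\qedhere
\]
\end{proof}

We now add the symmetries. Fix $\ell$. For small $\gamma=(\ell',x_0,\lambda,\beta)\in\R^{2N+2}$, set
\[
A^\gamma=\cL_\ell\cL_{\ell'}\Big[(1+\lambda)^{-a}A_\beta\Big(\frac t{1+\lambda},\frac{x-x_0}{1+\lambda}\Big)\Big],\qquad e^\gamma=\Box A^\gamma-F(A^\gamma).
\]
These functions are defined on $\overline\Omega$, and $\vec A^\gamma(0)\in\cM$ when $\beta=0$. Lemma \ref{approx} gives, in $\Omega$ and for $k=0,1$,
\begin{equation}\label{Abound}
|\nabla^k(A^\gamma-W_\ell)|\lesssim|\gamma|\jb x^{-\nu-k},\qquad|e^\gamma|\lesssim|\beta|^m\jb x^{-\nu-2}.
\end{equation}
Since $\nu>a$, we have $\jb x^{-\nu-1}\in L^2$ and $\one\jb x^{-\nu-2}\in L^1L^2$. Lemma \ref{approx} and dominated convergence therefore give the following facts.
\begin{itemize}
\item[(A1)] $\Ee(A^\gamma)=0$ and $\dist_\cH(\vec A^\gamma(0),\cM)\lesssim|\beta|$.
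\item[(A2)] The map $\gamma\mapsto\vec A^\gamma(0)\in\cH$ is continuous, and it is differentiable at $0$. Its partial derivatives there are the negatives of the data of \eqref{kernel}. Thus its derivative is an isomorphism onto $\cZ_\ell$.
\item[(A3)] $\|\one(e^\gamma-\beta^m\cL_\ell e_*)\|_{L^1L^2}\leq o(1)|\beta|^m$ as $\gamma\to0$.
\end{itemize}

\subsection{Comparison with exact solutions}

\begin{lemma}\label{comp}
If $\gamma$ and $\vec w_0\in\cH$ are small, then (CP1) has a solution in $\Omega$ with data $\vec A^\gamma(0)+\vec w_0$. It equals $A^\gamma+w$, where $w$ is defined on $\R^{1+N}$, has data $\vec w_0$, and satisfies
\begin{gather*}
(\Box-\one V_\ell)w=H(w)-\one e^\gamma,\\
\|w\|_X\lesssim\|\vec w_0\|_\cH+|\beta|^m,\qquad\|H(w)\|_\cN\lesssim(|\gamma|+\|w\|_X)^{1/a}\|w\|_X.
\end{gather*}
\end{lemma}
\begin{proof}
Write $A=A^\gamma$ and define
\begin{align*}
B(w)&=F(A+w)-F(A)-F'(A)w-F(w),\\
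H(w)&=F(w)+\one(F'(A)-V_\ell)w+\one B(w).
\end{align*}
In $\Omega$, the equation for $w$ then says that $A+w$ solves (CP1).

We estimate $H(w)$ for $\|w\|_X\leq1$. The first term is covered by \eqref{str}. By \eqref{Abound},
\[
|F'(A)-V_\ell|\lesssim|\gamma|^{\min(1,2/a)}\jb x^{-2\nu/a}\quad\hbox{in }\Omega.
\]
As $2\nu/a>2$, \eqref{hardy} bounds the second term in $L^1L^2$ by $C|\gamma|^{1/a}\|w\|_X$. For the third term,
\[
|B(w)|\lesssim\begin{cases}|A|^{p-2}w^2+|w|^p,&|w|\leq|A|;\\|A||w|^{p-1}+|A|^{p-1}|w|,&|w|\geq|A|.\end{cases}
\]
Since $\max(1,p-1)\leq1+1/a\leq\min(2,p)$, in both cases $|B(w)|\lesssim|A|^{1/a}|w|^{1+1/a}$. We have $2(1+1/a)=2N/(N-2)$, so Sobolev's inequality yields
\[
\|\one B(w)(t)\|_{L^2}\lesssim\jb t^{-\nu/a}\|w(t)\|_{\dot H^1}^{1+1/a}.
\]
This is integrable in time, and the bound on $H$ follows.

Let $\mathbf Tw$ be the solution of $(\Box-\one V_\ell)z=H(w)-\one e^\gamma$ with data $\vec w_0$. By \eqref{lin}, for a suitable $C$ the map $\mathbf T$ sends the ball
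\[
\big\{\|w\|_X\leq C(\|\vec w_0\|_\cH+|\beta|^m)\big\}
\]
into itself. This ball is convex, and it is compact in $L^2_{\rm loc}(\R^{1+N})$ by Rellich's theorem. If $w_n\to w$ in the ball for this topology, the bound in $S$ gives convergence in $L^p_{\rm loc}$. Hence $H(w_n)\to H(w)$ in $L^1_{\rm loc}$. Every limit point of $\mathbf Tw_n$ thus solves the linear problem that defines $\mathbf Tw$, so $\mathbf T$ is continuous. The Schauder-Tychonoff theorem gives a fixed point.
\end{proof}

\section{Radial non-radiative linear waves}

All functions in this section are radial. Given a positive weight $\omega(r)$, put
\[
\|z\|_\omega=\operatorname*{ess\,sup}_\Omega\frac{r^a|z|}{\omega(r)}.
\]
We call $z$ \emph{tame} if it is locally Lipschitz in $\Omega$ and, for every $R>0$,
\[
|z|+r|\nabla z|\leq C_R\,r^{-a+1/4}\quad\hbox{in }\Omega\cap\{r>R\}.
\]
Both tame functions and non-radiative functions satisfy
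\begin{equation}\label{weak}
\lim_{T\to\infty}\frac1T\int_{T<|t|<2T}\int_{|t|<|x|<|t|+L}|\nabla z|^2\,{\rm d}x\,{\rm d}t=0\qquad\hbox{for all }L>0.
\end{equation}
The next lemma uses integration along null rays from infinity, as in \cite[Section 5]{Shen}.

\begin{lemma}\label{transport}
Let $r^{-1/4}\omega(r)$ be non-increasing. If $z\in H^1_{\rm loc}(\Omega)$ satisfies \eqref{weak}, then
\[
\|r\nabla z\|_\omega\lesssim\|z\|_\omega+\|r^2\Box z\|_\omega,
\]
with a constant that depends only on $N$. In particular, $z$ is tame if the right side is finite.
\end{lemma}
\begin{proof}
Suppose that the right side is at most $1$, and let $v=r^{a+1/2}z$. Then
\[
v_{tt}-v_{rr}=G:=r^{a+1/2}\Box z-(a^2-\tfrac14)r^{-2}v,\qquad|G|\lesssim r^{-3/2}\omega(r).
\]
Thus $(v_t\mp v_r)(t\pm s,r+s)$ converges as $s\to\infty$, at a rate that is uniform in the starting point. Since $v/r\to0$ at infinity, \eqref{weak} forces the limits to vanish almost everywhere. Therefore
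\begin{equation}\label{null}
(v_t\mp v_r)(t,r)=\mp\int_0^\infty G(t\pm s,r+s)\,{\rm d}s.
\end{equation}
It follows that $|\nabla v|\lesssim r^{-1/2}\omega(r)$, which is the claim.
\end{proof}

\begin{lemma}\label{poly}
Let $U=0$ or $U=V$. Let $z$ be tame and $b\in\R$, and assume that $y=z+b\chi\varphi_m$ solves $(\Box-U)y=0$ in $\Omega$. Then $y$ is a finite sum $\sum_kt^kY_k(r)$, and for $r>0$
\begin{equation}\label{coeff}
(\Delta+U)Y_k=(k+2)(k+1)Y_{k+2},\qquad r^k|Y_k(r)|\lesssim\sup_{|t|<r}|y(t,r)|.
\end{equation}
\end{lemma}
\begin{proof}
Multiplication by $r^{a+1/2}$ turns the equation into
\begin{equation}\label{oneD}
v_{tt}-v_{rr}=P(r)v,\qquad|P(r)|\leq C_0r^{-2}.
\end{equation}
Consider a locally Lipschitz solution of \eqref{oneD} in $\Omega_\rho=\{r>|t|+\rho\}$, $\rho>0$, whose gradient tends to zero as $r\to\infty$. If $|v|\leq Mr^\alpha$ with $\alpha<1$, then \eqref{null} holds with $G=Pv$ and gives
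\begin{equation}\label{gain}
|v_t|,\ |v_r|\leq\frac{C_0M}{1-\alpha}\,r^{\alpha-1}.
\end{equation}

Let $D_\tau f(t,r)=f(t+\tau,r)-f(t,r)$ for $\tau>0$, and put $v_k=r^{a+1/2}D_\tau^ky$. We have $\nabla^iD_\tau\varphi_m=O(r^{-\nu-i})$ at infinity in $\Omega$, for $i=0,1$. So for each $k\geq1$, $v_k$ solves \eqref{oneD} in $\Omega_{k\tau}$ and its gradient tends to zero. Moreover $v_1=O(r^{3/4})$. By \eqref{gain} and induction, $v_k=O(r^{-j})$ with $j=k-7/4$.

Let $k\geq2$, and let $M$ be the best constant in this bound. Integrating the estimate \eqref{gain} for $\partial_rv_k$ from infinity, we get
\[
M\leq\frac{C_0M}{j(j+1)}.
\]
Hence $v_k=0$ for some $k$ that is independent of $\tau$. Dividing by $\tau^k$ and letting $\tau\to0$ gives $\partial_t^ky=0$ in $\Omega$. The identity in \eqref{coeff} follows from the equation. The inequality follows from the equivalence of norms on polynomials of bounded degree in $t/r\in(-1,1)$.
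\end{proof}

We can now show that the error $e_*$ cannot be removed.

\begin{proposition}\label{obstruction}
Let $\delta=0$ if $N$ is odd and $\delta=1/8$ if $N$ is even. Assume that $z$ is tame, that $|z|\lesssim r^{-a-\delta}$, and that $(\Box-V)z=be_*$ in $\Omega$ for some $b\in\R$. Then $b=0$ and $z\in\operatorname{span}\{\Lambda W,t\Lambda W\}$.
\end{proposition}
\begin{proof}
By \eqref{estar}, Lemma \ref{poly} applies to $y=z+b\chi\varphi_m$ with $U=V$. We have $z=o(r^{m-2a})$ at infinity. Comparing the coefficients of $y$ and $b\varphi_m$, we obtain as $r\to\infty$
\begin{equation}\label{atinf}
Y_k=O(r^{m-k-2a}),\qquad r^{2a}Y_m\to b\kappa\binom am.
\end{equation}
In particular every $Y_k$ tends to zero at infinity.

Write $Z=\Lambda W=\kappa a(1-r^2)(1+r^2)^{-a-1}$. Then $(\Delta+V)Z=0$, and $Z\in L^2$ because $N\geq5$. For a function $Y(r)$, let $I_Y=r^{N-1}(ZY'-Z'Y)$. We have
\[
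I_Y'=r^{N-1}Z(\Delta+V)Y,\qquad\Big(\frac YZ\Big)'=\frac{I_Y}{r^{N-1}Z^2}\quad(r\neq1).
\]
The second identity has two consequences.
\begin{itemize}
\item[(i)] If $I_Y$ has a nonzero limit at infinity, then so does $Y$.
\item[(ii)] If $I_Y$ has a nonzero limit at $0$, then $|Y|\simeq r^{-2a}$ near $0$.
\end{itemize}
By (i), a solution of $(\Delta+V)Y=0$ that tends to zero at infinity is a multiple of $Z$.

Suppose that $y$ has degree $K\geq2$ in $t$. Then $Y_K=cZ$ with $c\neq0$, and \eqref{atinf} forces $K\leq m$. For $Y=Y_{K-2}$, \eqref{coeff} gives
\[
I_Y'=cK(K-1)r^{N-1}Z^2.
\]
The right side is integrable and has a nonzero integral. By (i), $I_Y(\infty)=0$. Therefore $I_Y(0^+)\neq0$, and $|Y_{K-2}|\simeq r^{-2a}$ near $0$ by (ii). But $y=z$ for $r<1$, so \eqref{coeff} gives $r^{K-2}|Y_{K-2}|\lesssim r^{-a-\delta}$ there. This requires $K\geq a+2-\delta>m$, a contradiction.

Hence $y=Y_0+tY_1$, and both coefficients are multiples of $Z$. Since $m\geq2$, we have $Y_m=0$. Now \eqref{binom} and \eqref{atinf} give $b=0$.
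\end{proof}

\section{Proof of the main theorem in odd dimensions}

In this section $N$ is odd and $\ell$ is fixed. We first strengthen Theorem \ref{dkm} so that it also controls the coefficient of $e_*$.

\begin{proposition}\label{channel}
Let $b\in\R$ and $H\in\cN$. If
\[
(\Box-\one V_\ell)z=b\one\cL_\ell e_*+H,\qquad\vec z(0)\in\cZ_\ell^\perp,
\]
then $\|z\|_X+|b|\lesssim\Ee(z)^{1/2}+\|H\|_\cN$.
\end{proposition}
\begin{proof}
We subtract the solution with zero data and source $H$. By \eqref{lin} and \eqref{rad}, we may thus assume $H=0$. Write $z=z_0+bz_*$, where $z_0$ solves the homogeneous equation, and $z_*$ has zero data and source $\one\cL_\ell e_*$.

By Theorem \ref{dkm}, the bounded map $\vec z_0(0)\mapsto\mathcal Rz_0$ is bounded below on $\cZ_\ell^\perp$. Its range $\mathcal Y$ is therefore closed. It suffices to show that $\mathcal Rz_*\notin\mathcal Y$. Indeed, in that case $|b|\lesssim\|\mathcal Rz\|$, hence $\|\vec z(0)\|_\cH\lesssim\|\mathcal Rz\|$, and \eqref{lin} finishes the proof.

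Suppose that $\mathcal Rz_*\in\mathcal Y$. Then there is a non-radiative solution $z$ with $b=1$ and $H=0$. It satisfies
\begin{equation}\label{avg}
\iint_{\Omega\cap\{|x|<T\}}|\nabla z|^2\,{\rm d}x\,{\rm d}t=o(T),\qquad T\to\infty.
\end{equation}
By \eqref{hardy}, $\Box z\in L^1L^2$. Hence $\cL_{-\ell}z$ belongs to $S$ and has its gradient in $L^\infty L^2$. Let $\bar z$ be the average of $\cL_{-\ell}z$ over spatial rotations. It solves $(\Box-V)\bar z=e_*$ in $\Omega$, and $|\bar z|\lesssim r^{-a}$ by the radial Sobolev inequality.

Property \eqref{avg} is preserved by boosts and by this averaging, and it implies \eqref{weak}. So $\bar z$ is tame, by Lemma \ref{transport} with $\omega=1$. This contradicts Proposition \ref{obstruction}.
\end{proof}

\paragraph{Proof of Theorem \ref{main}(a)} The set $\{\vec W_\ell(0):|\ell|\leq\eta\}$ is compact in $\cH$, so it is enough to treat a neighbourhood of one of its points. We apply Lemma \ref{brouwer} to the orthogonal projection of $\vec A^\gamma(0)-\vec W_\ell(0)$ onto $\cZ_\ell$, using (A2). This gives $\gamma$ such that
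\[
\vec w_0:=(u_0,u_1)-\vec A^\gamma(0)\in\cZ_\ell^\perp,\qquad|\gamma|+\|\vec w_0\|_\cH\lesssim\varepsilon.
\]
By Lemma \ref{comp}, the solution $u=A^\gamma+w$ exists in $\Omega$. By (A1), $\Ee(u)=\Ee(w)$.

We apply Proposition \ref{channel} to $w$, with $b=-\beta^m$ and the source $H(w)-\one(e^\gamma-\beta^m\cL_\ell e_*)$. Lemma \ref{comp} and (A3) give
\[
\|w\|_X+|\beta|^m\lesssim\Ee(u)^{1/2}+o(1)\big(\|w\|_X+|\beta|^m\big),\qquad\varepsilon\to0.
\]
For small $\varepsilon$ the last term is absorbed. By (A1),
\[
\dist_\cH\big((u_0,u_1),\cM\big)^m\lesssim\big(|\beta|+\|\vec w_0\|_\cH\big)^m\lesssim|\beta|^m+\|\vec w_0\|_\cH\lesssim\Ee(u)^{1/2}.
\]
Since $2m=N-1$, this proves (a).

\paragraph{Proof of Theorem \ref{main}(b)} Take $\gamma=(0,0,0,\beta)$ and $\vec w_0=0$ in Lemma \ref{comp}. The resulting solution $u_\beta$ satisfies $\Ee(u_\beta)\lesssim|\beta|^{2m}$.

The set $\cM$ is an embedded $C^1$ submanifold of $\cH$ of dimension $2N+1$. Here embeddedness holds because the norm tends to infinity when the speed tends to $1$, while the data tend weakly to zero when only the scale or the centre escapes. The tangent space at $\vec W_\ell(0)$ is spanned by the derivatives of $\vec A^\gamma(0)$ in $\ell'$, $x_0$ and $\lambda$. By (A2), the derivative in $\beta$ does not lie in this space. Hence $\dist_\cH(\vec u_\beta(0),\cM)\simeq|\beta|$. The lower bound for $\Ee(u_\beta)$ follows from (a).\qed

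\section{Radial solutions in even dimensions}

In this section $N\geq6$ is even, so that $a\geq2$ is an integer and $p\leq2$. All functions are radial. We use the weights
\[
\omega_1=r^{-1/8},\qquad\omega_2=r^{1/4}+r^{-1/4}.
\]

\subsection{Weighted estimates}

We introduce the coordinates $s=\log r$ and $t=r\cos\theta$, $0<\theta<\pi$, on $\Omega$. Formula \eqref{boxh} becomes
\begin{equation}\label{polar}
r^{a+2}\Box(r^{-a}h)=h_{\theta\theta}+a^2h-h_{ss}-2\cot\theta\,h_{s\theta}.
\end{equation}
Thus $\Phi=r^{-a}\cos(a\theta)$ is a free wave. It is a polynomial of degree $a$ in $t$, and it is tame. This is the resonance of \cite{CDKM1}.

\begin{lemma}\label{free}
A tame free wave $z$ with $\|z\|_{\omega_2}<\infty$ is a multiple of $\Phi$.
\end{lemma}
\begin{proof}
Let $z\neq0$. By Lemma \ref{poly}, $z$ is a polynomial in $t$ of some degree $K$. Its leading coefficient has the form $Y_K=cr^{-2a}+c'$, and $r^{a+K}|Y_K|\lesssim\omega_2$. Letting $r\to\infty$ and $r\to0$, we find $c'=0$ and $K=a$. Subtracting a multiple of $\Phi$ lowers the degree, so the difference must vanish.
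\end{proof}

The next lemma replaces Theorem \ref{dkm}. Its proof is a scaling argument of the kind used in \cite{Simon}.

\begin{lemma}\label{weighted}
Let $z=z(t,r)$ be tame.
\begin{itemize}
\item[(a)] If $\|z\|_{\omega_1}<\infty$ and $(\Box-V)z=be_*+H$ in $\Omega$, then
\[
\|z\|_{\omega_1}+|b|\lesssim\|r^2H\|_{\omega_1}+|z(0,2)|+|z(1,2)|.
\]
\item[(b)] If $\|z\|_{\omega_2}<\infty$, then $\|z-c\Phi\|_{\omega_2}\lesssim\|r^2\Box z\|_{\omega_2}$ for some $c\in\R$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Otherwise there is a sequence with $\|z_n\|_{\omega_1}+|b_n|=1$ for which the right side tends to zero. By Lemma \ref{transport}, $\|r\nabla z_n\|_{\omega_1}$ is bounded. Along a subsequence, $b_n\to b$, and $z_n\to z$ uniformly on each set $\Omega\cap\{R^{-1}<r<R\}$. The limit satisfies the assumptions of Proposition \ref{obstruction} and vanishes at $(0,2)$ and $(1,2)$. Since $\Lambda W(2)\neq0$, we get $b=0$ and $z=0$.

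Consequently there are points $(t_n,r_n)\in\Omega$, with $r_n\to0$ or $r_n\to\infty$, at which $r^a|z_n|\geq\omega_1/2$. Put
\[
\tilde z_n(t,r)=\frac{r_n^a}{\omega_1(r_n)}\,z_n(r_nt,r_nr).
\]
The rescaled source, and the rescaled potential $r_n^2V(r_nr)$, tend to zero locally uniformly in $r>0$. By the gradient bound, a subsequence of $\tilde z_n$ converges in the same sense as before. The limit is a tame free wave $\tilde z$ with
\[
r^a|\tilde z|\leq r^{-1/8},\qquad\sup_{|t|<1}|\tilde z(t,1)|\geq\tfrac12.
\]
No multiple of $\Phi$ has both properties. This contradicts Lemma \ref{free}.

(b) Choose $c$ so that $z-c\Phi$ vanishes at $r=1$, $\theta=\pi/a$, where $\Phi=-1$. We repeat the argument for $z-c\Phi$, with the weight $\omega_2$ and without $V$ and $b$. The first limit is a multiple of $\Phi$ that vanishes at this point, so it is zero. The rescaled weights $\omega_2(r_nr)/\omega_2(r_n)$ converge to $r^{1/4}$ or to $r^{-1/4}$. Neither of these dominates a nonzero multiple of $r^a\Phi$, and we reach the same contradiction.
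\end{proof}

\subsection{Decay of non-radiative solutions}

Finite energy does not imply $\|u\|_{\omega_1}<\infty$, since $u$ could be a slowly decaying multiple of $\Phi$. Collot-Duyckaerts-Kenig-Merle \cite{CDKM1} excluded this for $N=4,6$ and for analytic nonlinearities, by computing the nonlinear correction to the resonance. We use the same idea for the power nonlinearity in every even dimension. The focusing sign makes the resonance grow outwards.

\begin{lemma}\label{decay}
Let $u$ be a tame solution of $\Box u=F(u)$ in $\Omega$. Assume that
\[
M_0(r)=\sup_{|t|<r}r^a|u(t,r)|
\]
is bounded and tends to zero as $r\to\infty$. Then $\|u\|_{\omega_1}<\infty$.
\end{lemma}
\begin{proof}
We first find a solution of $\Box y_*=F(\Phi)$ of the form
\[
y_*=r^{-a}\big(k\log r\,\cos(a\theta)+\psi(\theta)\big).
\]
By \eqref{polar}, we need
\[
\psi''+a^2\psi=F(\cos a\theta)-2ka\cot\theta\,\sin a\theta.
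\]
The right side is continuous on $[0,\pi]$. There is a $C^2$ solution with $\psi'(0)=\psi'(\pi)=0$ precisely when the right side is orthogonal to $\cos a\theta$. Since $\int_0^\pi\cot\theta\,\sin(2a\theta)\,{\rm d}\theta=\pi$, this holds for
\[
k=\frac1{\pi a}\int_0^\pi|\cos a\theta|^{p+1}\,{\rm d}\theta>0.
\]
The boundary conditions make $\psi$ a Lipschitz function of $\cos\theta=t/r$. Hence $y_*$ is tame and $\|y_*\|_{\omega_2}<\infty$.

Let $M(R)=\max_{r\geq R}M_0(r)$. Both $M_0$ and $M$ are continuous. Suppose that $R^{1/8}M(R)$ is unbounded, and let $R_n'$ maximize it on $(0,n]$. Choose $R_n\geq R_n'$ with $M_0(R_n)=M(R_n')=:\epsilon_n$. Then $R_n\to\infty$ and $\epsilon_n\to0$. The solutions $u_n=R_n^au(R_nt,R_nr)$ satisfy
\begin{equation}\label{env}
r^a|u_n|\leq\epsilon_n\max(1,r^{-1/8}),\qquad\sup_{|t|<1}|u_n(t,1)|=\epsilon_n.
\end{equation}
Since $p\leq2$, we have $\|r^2F(u_n)\|_{\omega_2}\leq\epsilon_n^p$. Lemma \ref{weighted}(b) gives $c_n$ with $\|u_n-c_n\Phi\|_{\omega_2}\lesssim\epsilon_n^p$. After changing the sign of $u_n$ if necessary, $c_n=\epsilon_n+O(\epsilon_n^p)$.

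By Lemma \ref{transport}, a subsequence of $c_n^{-p}(u_n-c_n\Phi)$ converges, uniformly on each set $\Omega\cap\{R^{-1}<r<R\}$. The limit $y$ is tame, satisfies $\|y\|_{\omega_2}<\infty$, and solves $\Box y=F(\Phi)$. By Lemma \ref{free}, $y-y_*$ is a multiple of $\Phi$. Letting $\theta\to0$, we obtain for each fixed $r>1$ and all large $n$
\[
\sup_{|t|<r}r^a|u_n(t,r)|\geq\epsilon_n+c_n^p(k\log r-C),
\]
where $C$ is independent of $r$ and $n$. For large $r$ this contradicts \eqref{env}.
\end{proof}

\subsection{Proof of Theorem \ref{even}}

Lemma \ref{comp} with $\ell=0$ and $\gamma=0$ gives the solution $u=W+w$ in $\Omega$, with $\|w\|_X\lesssim\varepsilon$. It is radial by uniqueness. The radial Sobolev inequality gives
\[
r^a|w(t,r)|\lesssim\|\nabla_xw(t)\|_{L^2(|x|>r)}\lesssim\varepsilon\quad\hbox{in }\Omega.
\]
Assume $\Ee(u)=0$. Then the middle term tends to zero as $r\to\infty$, uniformly in $|t|<r$. Indeed, it is small for large $|t|$ by assumption, and $w\in C(\R;\dot H^1)$. So $u$ is tame by Lemma \ref{transport} with $\omega=1$, and $\|u\|_{\omega_1}<\infty$ by Lemma \ref{decay}.

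Now let $\gamma=(0,0,\lambda,\beta)$. We have $A^\gamma(t,2)=W(2)-(\lambda+\beta t)\Lambda W(2)+o(|\gamma|)$. By Lemma \ref{brouwer}, we can choose $|\gamma|\lesssim\varepsilon$ so that $z=u-A^\gamma$ vanishes at $(0,2)$ and $(1,2)$. By \eqref{Abound}, $z$ is tame, $\|z\|_{\omega_1}<\infty$, and $r^a(|z|+|A^\gamma-W|)\lesssim\varepsilon$. It solves
\[
(\Box-V)z=-\beta^me_*+H,\qquad H=\big[F(A^\gamma+z)-F(A^\gamma)-Vz\big]-\big[e^\gamma-\beta^me_*\big].
\]
Since $F'$ is H\"older continuous with exponent $2/a$, the first bracket is $O(\varepsilon^{2/a}r^{-2}|z|)$. By Lemma \ref{approx}, the second bracket is $O(|\beta|^m\jb r^{-a-3})$, and it is $o(|\beta|^m)$ uniformly on bounded sets. Lemma \ref{weighted}(a) therefore gives
\[
\|z\|_{\omega_1}+|\beta|^m\leq o(1)\big(\|z\|_{\omega_1}+|\beta|^m\big),\qquad\varepsilon\to0.
\]
For small $\varepsilon$ we conclude that $z=0$ and $\beta=0$. Hence $u$ is a dilation of $W$.\qed

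\end{document}
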